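\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\defn}{\textbf}
\newcommand{\cosmash}{\diamond}
\newcommand{\tensor}{\otimes}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Op}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\nil}{\mathrm{Nil}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\PAlg}{\mathsf{Alg}\text{-}\Op}
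\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[The Recognition Theorem and the Ganea sequence]{Short proofs of the Recognition Theorem and the Ganea sequence for intrinsic tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give short proofs of the two main theorems of Deval, Hartl and Van der Linden on the bilinear product of a semi-abelian category: their Recognition Theorem and their version of Ganea's six-term exact sequence. The original proofs depend on a right exactness theorem for cross-effects and on the calculus of higher Higgins commutators. We use neither. For the first theorem we observe that, in a variety, the cosmash product is a natural set-theoretic retract of the sum. For the second we lift commutators along a central extension. Applied once, this lifting produces the Ganea map; applied again, it takes the place of the Three Subobjects Lemma.
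\end{abstract}

\maketitle

\section*{Introduction}

In a group, the commutator \([x,y]\) does not change when \(x\) or \(y\) is multiplied by a central element. So if \(E\to B\) is a central extension, then two elements of \(B\) have a well-defined commutator in \(E\). This familiar fact underlies Miller's description of the second homology group~\cite{Miller}, as well as the leftmost map in Ganea's exact sequence~\cite{Ganea,EHS}
\[
  K\tensor_{\Z}\tfrac{B}{[B,B]}\to \HH_2B\to \HH_2A\to K\to \HH_1B\to \HH_1A\to 0
\]
of a central extension of groups \(B\to A\) with kernel \(K\). Tensors appear here because they are themselves commutators: by a theorem of MacHenry~\cite{MacHenry}, the tensor product of two abelian groups is their commutator inside their sum in the variety of groups of class at most two.

\subsection*{The two theorems}
Deval, Hartl and Van der Linden~\cite{DHV} turn MacHenry's theorem into a definition. Their \emph{bilinear product} \(X\tensor Y\) of two objects of a semi-abelian category is the cosmash product~\cite{CJ} of the reflections of \(X\) and \(Y\) in the subcategory of two-nilpotent objects. They prove two main results about it.

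The \emph{Recognition Theorem} \cite[Theorem~7.6]{DHV} determines which bifunctors on an abelian variety come from the bilinear product of a surrounding semi-abelian variety. They are the symmetric ones that preserve colimits in each variable, and each of them is realised by the algebras over a \(2\)-step nilpotent operad. The \emph{Ganea theorem} \cite[Theorem~8.1]{DHV} establishes the above sequence, with first term \(K\tensor B\), in every algebraically coherent semi-abelian category with enough projectives. We reprove both in full generality, as Theorems~\ref{thm:recognition} and~\ref{thm:ganea}.

In~\cite{DHV}, both results rest on the right exactness of \(X\tensor(-)\). That property is derived from a theorem on cross-effects, proved by means of double extensions \cite[Section~9]{DHV}, and from a presentation of \(X\tensor Y\) that requires the join decomposition of higher commutators \cite[Proposition~4.2]{DHV}. The Ganea theorem needs the Three Subobjects Lemma of~\cite{CGV} as well. None of these results is used below. Two elementary constructions replace them.

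\subsection*{Subtracting}
A semi-abelian variety has a term \(d\) with \(d(x,x)=0\) and \(d(x,0)=x\). Two applications of \(d\) retract the underlying set of \(X+Y\) onto the cosmash product \(X\cosmash Y\). Hence the cosmash product preserves filtered colimits and reflexive coequalisers, simply because the sum does. This is the heart of the necessity half of the Recognition Theorem. The retraction is the idempotent with which Eilenberg and Mac~Lane split off cross-effects~\cite{EM}, written with a subtraction in the sense of Ursini~\cite{Ursini}.

For the sufficiency half we keep the operad of~\cite{DHV} and the formula given there for sums of its algebras. We verify that formula and read off from it everything else that is needed.

\subsection*{Lifting commutators}
For a central extension \(E\to B\), a quotient of \(E^3\) in the style of a Baer sum yields a commutator morphism \(B\cosmash B\to E\) (Lemma~\ref{lem:lift}). This gives a Ganea sequence with first term \(K\cosmash B\), with no coherence assumption. The same lemma, combined with the definition of algebraic coherence, then shows that the Ganea map descends to \(K\tensor B\).

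\subsection*{Related work}
That two morphisms which agree modulo a central subobject agree on commutators is known in this generality: see Gray \cite[Proposition~2.1]{Gray}, who traces it to Bourn and Gran. Lemma~\ref{lem:lift} is a corresponding existence statement. Our second use of it is close in spirit to Gray's comparison of two actions on a central extension \cite[Proposition~2.5]{Gray}, and algebraic coherence enters through a special case of the preservation of Higgins commutators by kernel functors \cite[Proposition~6.9]{CGV}, which we prove on the spot. The equality~\eqref{eq:meet} so obtained can also be deduced from a recent theorem of Gran, Gray and Volpe \cite[Theorem~4.1]{GGV}, whose proof uses the Three Subobjects Lemma and the \emph{Smith is Huq} condition. The reduction of Ganea's theorem to a statement about a projective presentation is classical~\cite{EHS} and is also the first step in~\cite{DHV}. Finally, Geenis, Hartl and Van der Linden~\cite{GHV} classify two-nilpotent varieties by square rings and return to the realisation problem; their treatment draws on the right exactness results of~\cite{DHV}.

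\subsection*{Structure of the text}
Section~\ref{sec:prelim} contains the definitions, the standard facts we rely on, and one lemma on kernels. Section~\ref{sec:varieties} proves the Recognition Theorem and Section~\ref{sec:ganea} the Ganea theorem; these two sections are independent of each other. Section~\ref{sec:remarks} gives two examples concerning the hypotheses.

\section{Cosmash products and the bilinear product}\label{sec:prelim}

\subsection{Conventions}
We work in a semi-abelian category \(\X\)~\cite{JMT}. We write \(\langle x,y\rangle\) for a morphism out of a sum, \(i_1\), \(i_2\) for the inclusions of the summands, and \((x,y)\) for a morphism into a product. The following can be found in~\cite{BB}. Regular epimorphisms are stable under pullback and are the cokernels of their kernels. The Short Five Lemma, the \(3\times3\)-Lemma and the Noether isomorphism theorems hold. A product \(X\times Y\) is the join of its axes \(X\times 0\) and \(0\times Y\), so the canonical morphism \(r\colon X+Y\to X\times Y\) is a regular epimorphism.

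\subsection{Cosmash products}\label{sub:cosmash}
Let \(e_i\) be the endomorphism of \(X_1+\dots+X_n\) that kills \(X_i\) and fixes the other summands. The \defn{cosmash product} \(X_1\cosmash\cdots\cosmash X_n\) is the meet of the kernels of the \(e_i\), and \(\iota\) denotes its inclusion into the sum. It is symmetric in its variables and vanishes when one of them does. We only need \(n=2\) and \(n=3\). Unfolding the definition gives \(X\cosmash Y=\Ker(r)\) and
\begin{equation}\label{eq:ternary}
  X\cosmash Y\cosmash Z=\Ker\bigl((X+Y)\cosmash Z\to (X\cosmash Z)\times(Y\cosmash Z)\bigr).
\end{equation}

\subsection{Commutators and centrality}
For \(x\colon X\to E\) and \(y\colon Y\to E\) put
\[
  c(x,y)=\langle x,y\rangle\,\iota\colon X\cosmash Y\to E.
\]
When \(x\) and \(y\) are inclusions of subobjects, the image of \(c(x,y)\) is the \defn{Higgins commutator} \([X,Y]\). It is monotone and preserved by direct images. If \(L\) is normal in \(E\), then \([L,E]\) is normal in \(E\) and contained in \(L\)~\cite{MM,HV}.

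A subobject \(C\leq E\) is \defn{central} when \([C,E]=0\), that is, when some morphism \(C\times E\to E\) restricts to the inclusion on \(C\) and to the identity on \(E\). An object \(E\) is \defn{abelian} when \([E,E]=0\); it then carries a unique internal abelian group structure. Central subobjects are normal and abelian, and centrality passes to smaller subobjects, to finite products and to images under regular epimorphisms~\cite{BB,MM}. A \defn{central extension} is a regular epimorphism with central kernel.

\subsection{The bilinear product}
Write \(\gamma_3(X)\) for the image of \(X\cosmash X\cosmash X\) under \(\langle 1,1,1\rangle\colon X+X+X\to X\). This is a normal subfunctor of the identity, and \(X\) is \defn{two-nilpotent} when \(\gamma_3(X)=0\). The abelian and the two-nilpotent objects form reflective subcategories \(\Ab(\X)\subseteq\Nil_2(\X)\), closed under subobjects and regular quotients~\cite{HV,DHV}; in a variety they are subvarieties. The first is an abelian category, the \defn{abelian core} of \(\X\). The second has reflector \(\nil_2(X)=X/\gamma_3(X)\).

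The \defn{bilinear product} \(X\tensor Y\) is the cosmash product of \(\nil_2(X)\) and \(\nil_2(Y)\) in \(\Nil_2(\X)\). As the reflector preserves sums and the inclusion preserves limits,
\[
  X\tensor Y=\Ker\bigl(\nil_2(X+Y)\to\nil_2(X)\times\nil_2(Y)\bigr).
\]

\begin{lemma}\label{lem:kernels}
  Consider a commutative square
  \[
    \xymatrix{X+Y \ar[r]^-{h} \ar[d]_-{r} & W \ar[d]^-{s}\\
    X\times Y \ar[r]_-{f\times g} & X'\times Y'}
  \]
  in which \(h\) is a regular epimorphism that vanishes on \(i_1(\Ker f)\) and on \(i_2(\Ker g)\). Then \(h(X\cosmash Y)=\Ker(s)\).
\end{lemma}
\begin{proof}
  The subobject \((X\cosmash Y)\join i_1(\Ker f)\join i_2(\Ker g)\) contains \(\Ker(r)\) and is mapped by \(r\) onto \(\Ker f\times\Ker g\). By the Short Five Lemma it equals
  \[
    r^{-1}(\Ker f\times \Ker g)=h^{-1}(\Ker s).
  \]
  Now take images under \(h\).
\end{proof}

\begin{corollary}\label{cor:quotient}
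  If \(f\) and \(g\) are regular epimorphisms, then so is \(f\cosmash g\). Moreover, \(X\tensor Y\) is the quotient of \(X\cosmash Y\) by \((X\cosmash Y)\meet\gamma_3(X+Y)\).
\end{corollary}
\begin{proof}
  Take for \(h\) first \(f+g\), and then \(X+Y\to\nil_2(X+Y)\).
\end{proof}

\section{Varieties of algebras and the Recognition Theorem}\label{sec:varieties}

Let \(\V\) be a semi-abelian variety. It has a unique constant \(0\) and a Mal'tsev term~\(m\)~\cite{BB}. The term \(d(x,y)=m(x,y,0)\) satisfies \(d(x,x)=0\) and \(d(x,0)=x\).

\begin{lemma}\label{lem:retract}
  On the underlying set of a sum \(X_1+\dots+X_n\) in \(\V\), define \(\rho_i(w)=d(w,e_i(w))\). Then \(\rho=\rho_1\cdots\rho_n\) is a retraction onto \(X_1\cosmash\cdots\cosmash X_n\), natural in \(X_1,\dots,X_n\).
\end{lemma}
\begin{proof}
  Since \(d\) is a term, every homomorphism that commutes with \(e_i\) commutes with \(\rho_i\). This gives naturality, and also \(e_j\rho_i=\rho_ie_j\). Further, \(\rho_i\) fixes \(\Ker(e_i)\) pointwise, and \(e_i\rho_i(w)=d(e_i(w),e_i(w))=0\). So \(\rho\) takes its values in the intersection of the \(\Ker(e_i)\) and is the identity there.
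\end{proof}

\begin{proposition}\label{prop:colimits}
  Let \(\V\) be a semi-abelian variety.
  \begin{enumerate}
    \item The cosmash product of \(\V\) preserves filtered colimits and reflexive coequalisers in each variable.
    \item The cosmash product of \(\Nil_2(\V)\) preserves finite products in each variable.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) Let \(X=\varinjlim X_k\) be a colimit of one of these two kinds. Such colimits are computed on underlying sets~\cite{ARV}, and \((-)+Z\) preserves them because they are connected. So the comparison map \(\varinjlim(X_k+Z)\to X+Z\) is a bijection. By Lemma~\ref{lem:retract}, the map \(\varinjlim(X_k\cosmash Z)\to X\cosmash Z\) is a retract of it, and is a bijection too.

  (2) Let \(X\), \(Y\), \(Z\) be two-nilpotent. The surjection \(X+Y+Z\to\nil_2(X+Y+Z)\) from their sum in \(\V\) to their sum in \(\Nil_2(\V)\) commutes with the \(e_i\), hence with \(\rho\). It therefore maps the ternary cosmash product in \(\V\) onto the one in \(\Nil_2(\V)\). The former lies in \(\gamma_3(X+Y+Z)\), so the latter is zero. Working now in \(\Nil_2(\V)\), we see from~\eqref{eq:ternary} that the composite
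  \[
    (X+Y)\cosmash Z\to (X\times Y)\cosmash Z\to (X\cosmash Z)\times(Y\cosmash Z)
  \]
  is injective. The first arrow is surjective by Corollary~\ref{cor:quotient}, so the second is injective. It is also surjective, since its image contains both axes.
\end{proof}

\subsection{The operad of a bifunctor}\label{sub:operad}
Let \(\A\) be an abelian variety. A bifunctor \(T\colon\A\times\A\to\A\) is \defn{symmetric} when it admits a natural isomorphism \(\tau\colon T(M,N)\to T(N,M)\) with \(\tau\tau=1\), and \defn{bi-cocontinuous} when it preserves colimits in each variable. Suppose that \(T\) has both properties; in particular it is biadditive. We recall the operad attached to it in~\cite{DHV}.

Up to equivalence, \(\A\) is the category of right modules over the endomorphism ring \(\Lambda\) of its free algebra on one generator~\cite{Freyd}. By functoriality, \(\Lambda\tensor_\Z\Lambda\) acts on the left on the right \(\Lambda\)-module \(Q=T(\Lambda,\Lambda)\), and the involution \(\tau\) of \(Q\) exchanges the actions of the two factors. These are exactly the data of a reduced right symmetric operad \(\Op\) in abelian groups with
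\[
  \Op(1)=\Lambda,\qquad \Op(2)=Q,\qquad \Op(n)=0\quad\text{for \(n\neq1,2\).}
\]
An operad that vanishes in arities above \(2\) is called \defn{\(2\)-step nilpotent}. The variety \(\PAlg\) of its algebras is pointed and has a group operation, so it is semi-abelian.

Identify an element \(m\) of a module \(M\) with the linear map \(\Lambda\to M\) sending \(1\) to~\(m\). As in the Eilenberg--Watts theorem~\cite{Watts}, the natural map
\[
  (M\tensor_\Z N)\tensor_{\Lambda\tensor_\Z\Lambda}Q\to T(M,N)\colon\quad m\tensor n\tensor\omega\mapsto T(m,n)(\omega)
\]
is invertible: it is so for \(M=N=\Lambda\), both sides are bi-cocontinuous, and every module has a free presentation. Under this map, \(\tau\) becomes \(m\tensor n\tensor\omega\mapsto n\tensor m\tensor\tau(\omega)\). A \(\Op\)-algebra is therefore a module \(X\) with a linear map \(\mu_X\colon T(X,X)\to X\) such that
\[
  \mu_X\tau=\mu_X\qquad\text{and}\qquad \mu_XT(\mu_X,1)=0=\mu_XT(1,\mu_X).
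\]
The first equation is equivariance, and the other two say that a composite of binary operations is zero. Put \(\ol X=\Coker(\mu_X)\). As \(T\) is right exact in each variable, those two equations hold precisely when \(\mu_X\) factors through a map \(\ol\mu_X\colon T(\ol X,\ol X)\to X\). A morphism of algebras is a linear map \(f\) compatible with \(\mu\); it induces a map \(\ol f\) of cokernels.

The formula for the sum in the next proof is that of \cite[Proposition~6.10]{DHV}.

\begin{proposition}\label{prop:operad}
  Every \(\Op\)-algebra is two-nilpotent, the abelian core of \(\PAlg\) is \(\A\), and the cosmash product of \(\PAlg\) restricts to \(T\) on \(\A\).
\end{proposition}
\begin{proof}
  Given algebras \(X\) and \(Y\), let \(S=X\oplus Y\oplus T(\ol X,\ol Y)\), with projection \(p\colon S\to\ol X\oplus\ol Y\). Put \(\mu_S=\nu\,T(p,p)\), where
  \[
    \nu\colon T(\ol X,\ol X)\oplus T(\ol Y,\ol Y)\oplus T(\ol X,\ol Y)\oplus T(\ol Y,\ol X)\to S
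  \]
  has components \(\ol\mu_X\), \(\ol\mu_Y\), \(1\) and \(\tau\). Then \(\nu\tau=\nu\) and \(\Img(\mu_S)=\Ker(p)\). Hence \(S\) is an algebra with \(\ol S=\ol X\oplus\ol Y\), and it contains \(X\) and \(Y\) as subalgebras.

  Let \(f\colon X\to Z\) and \(g\colon Y\to Z\) be morphisms of algebras, and let \(\varphi\colon S\to Z\) be a linear map with components \(f\), \(g\), \(w\). If \(\varphi\) is a morphism, then restricting the equation \(\varphi\mu_S=\mu_ZT(\varphi,\varphi)\) to \(T(X,Y)\) forces
  \begin{equation}\label{eq:w}
    w=\ol\mu_Z\,T(\ol f,\ol g).
  \end{equation}
  Conversely, this \(w\) lands in \(\Img(\mu_Z)\), so that \(\varphi\) induces \(\ol\varphi=\langle\ol f,\ol g\rangle\colon\ol S\to\ol Z\). The equation \(\varphi\nu=\ol\mu_ZT(\ol\varphi,\ol\varphi)\) then holds on the first two summands because \(f\) and \(g\) are morphisms, on the third by~\eqref{eq:w}, and on the fourth by~\eqref{eq:w} and \(\ol\mu_Z\tau=\ol\mu_Z\). Thus \(S=X+Y\).

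  By~\eqref{eq:w}, the morphism \(r\) is the projection \(S\to X\oplus Y\). So, naturally in \(X\) and~\(Y\), the cosmash product \(X\cosmash Y\) is the module \(T(\ol X,\ol Y)\) with \(\mu=0\). Again by~\eqref{eq:w}, we have \(c(1_X,1_X)=\ol\mu_X\). The abelian algebras are therefore those with \(\mu=0\). They form the category \(\A\), and for them \(X\cosmash Y=T(X,Y)\). Lastly,
  \[
    (X+Y)\cosmash Z=T(\ol X\oplus\ol Y,\ol Z)\to T(\ol X,\ol Z)\times T(\ol Y,\ol Z)
  \]
  is invertible. By~\eqref{eq:ternary} all ternary cosmash products vanish, and so does \(\gamma_3\).
\end{proof}

The phrase ``restricts to \(T\)'' below refers to the given equivalence of the abelian core with \(\A\), and is meant up to natural isomorphism. The result is presented in~\cite{DHV} both in terms of the bilinear product and, for a bilinear bifunctor, in terms of the cosmash product. We include both forms.

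\begin{theorem}[Recognition Theorem~\cite{DHV}]\label{thm:recognition}
  For an abelian variety \(\A\) and a bifunctor \(T\colon\A\times\A\to\A\), the following are equivalent:
  \begin{enumerate}[label=\textnormal{(\roman*)}]
    \item \(T\) is symmetric and bi-cocontinuous;
    \item there is a \(2\)-step nilpotent reduced right symmetric operad \(\Op\) in abelian groups such that \(\Ab(\PAlg)\simeq\A\) and both the cosmash product and the bilinear product of \(\PAlg\) restrict to \(T\);
    \item there is a semi-abelian variety \(\V\) with \(\Ab(\V)\simeq\A\) whose bilinear product restricts to \(T\);
    \item \(T\) is biadditive, and there is a semi-abelian variety \(\V\) with \(\Ab(\V)\simeq\A\) whose cosmash product restricts to \(T\).
  \end{enumerate}
  In \textnormal{(ii)} one may take the canonical operad of Subsection~\ref{sub:operad}.
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:operad} gives (i) \(\Rightarrow\) (ii), since the two products agree when all objects are two-nilpotent. The implication (ii) \(\Rightarrow\) (iii) is trivial.

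  For (iii) \(\Rightarrow\) (iv), replace \(\V\) with \(\Nil_2(\V)\), which has the same abelian core. Its cosmash product restricts to \(T\), which is biadditive by Proposition~\ref{prop:colimits}(2).

  Assume (iv). The twist \(X+Y\to Y+X\) restricts to a symmetry of \(T\). The subvariety \(\Ab(\V)\) is closed under filtered colimits and reflexive coequalisers, so \(T\) preserves these in each variable by Proposition~\ref{prop:colimits}(1). Being biadditive, it also preserves finite sums. Every sum is a filtered colimit of finite sums, and every colimit is a reflexive coequaliser of morphisms between sums. This proves~(i).
\end{proof}

\section{Central extensions and the Ganea term}\label{sec:ganea}

We return to an arbitrary semi-abelian category \(\X\).

\begin{lemma}\label{lem:lift}
  Let \(q\colon E\to B\) be a central extension with kernel \(C\). There is a morphism \(\lambda\colon B\cosmash B\to E\) such that
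  \begin{equation}\label{eq:lift}
    c(x,y)=\lambda\,(qx\cosmash qy)\qquad\text{for all \(x\colon X\to E\) and \(y\colon Y\to E\).}
  \end{equation}
  Moreover, there are a monomorphism \(j\colon E\to V\) with \(j(C)\) central in \(V\) and a morphism \(h\colon B+B\to V\) such that \(h\iota=j\lambda\).
\end{lemma}
\begin{proof}
  As \(C\) is abelian, \((a,b)\mapsto(a+b,a,b)\) defines a morphism \(C^2\to C^3\). Its image \(D\) is central in \(E^3\), hence normal. Put \(V=E^3/D\). The projection \(E^3\to E^2\) onto the last two factors has kernel \(E\times0\times0\) and maps \(D\) isomorphically onto \(C^2\). So the \(3\times3\)-Lemma gives a short exact sequence
  \[
    \xymatrix{0\ar[r] & E\ar[r]^-{j} & V\ar[r] & B\times B\ar[r] & 0.}
  \]
  Here \(j(C)\) is central, being the image of \(C\times0\times0\).

  The morphisms \(u=(1,1,0)\) and \(v=(1,0,1)\) from \(E\) to \(E^3\) map \(C\) into \(D\), so they induce \(\ol u\), \(\ol v\colon B\to V\). The composite of \(h=\langle\ol u,\ol v\rangle\) with \(V\to B\times B\) is \(r\). Hence \(h\) restricts to the kernels: \(h\iota=j\lambda\) for a unique \(\lambda\). Finally, in \(E^3\) we have
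  \[
    \langle ux,vy\rangle\,\iota=\bigl(\langle x,y\rangle\iota,\,\langle x,0\rangle\iota,\,\langle0,y\rangle\iota\bigr)=\bigl(c(x,y),0,0\bigr).
  \]
  In \(V\) this reads \(h\iota\,(qx\cosmash qy)=j\,c(x,y)\), and cancelling \(j\) gives~\eqref{eq:lift}.
\end{proof}

\subsection{Algebraic coherence}
The category \(\X\) is \defn{algebraically coherent}~\cite{CGV} when, for every object \(Z\), the kernel functor \(\Pt_Z(\X)\to\X\) on the category of split epimorphisms onto \(Z\) with a chosen section preserves jointly extremal-epimorphic pairs. Let \(\kappa\colon Z\flat X\to X+Z\) be the kernel of \(\langle0,1\rangle\colon X+Z\to Z\). The sum of \(X+Z\) and \(Y+Z\) in \(\Pt_Z(\X)\) is \(X+Y+Z\). So algebraic coherence implies that
\[
  \theta=\langle Z\flat i_1,Z\flat i_2\rangle\colon Z\flat X+Z\flat Y\to Z\flat(X+Y)
\]
is a regular epimorphism. This is all we use.

\begin{proposition}\label{prop:descend}
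  Let \(\X\) be algebraically coherent, \(K\) an abelian object and \(B\) any object. If a morphism \(g\colon K+B\to V\) maps \(K\cosmash B\) into a central subobject of \(V\), then \(g\iota\) factors through the quotient \(K\cosmash B\to K\tensor B\).
\end{proposition}
\begin{proof}
  The morphism \(g\) vanishes on \([K\cosmash B,K+B]\), so it factors through the quotient \(w\colon K+B\to W\) by this commutator. Likewise \(r=sw\), where
  \[
    s=(s_K,s_B)\colon W\to K\times B
  \]
  is a central extension. We shall prove that
  \begin{equation}\label{eq:meet}
    \Ker(s)\meet\gamma_3(W)=0.
  \end{equation}
  Then \(w\), and with it \(g\), vanishes on \((K\cosmash B)\meet\gamma_3(K+B)\), and Corollary~\ref{cor:quotient} applies.

  \emph{Claim: for morphisms \(x\), \(y\), \(z\) from objects \(X\), \(Y\), \(Z\) to \(W\), the restriction of \(\langle x,y,z\rangle\) to \(X\cosmash Y\cosmash Z\) depends on \(z\) only through \(s_Bz\).}

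  Let \(\sigma\colon Z\flat(X+Y)\to Z\flat X\times Z\flat Y\) have components \(Z\flat\langle1,0\rangle\) and \(Z\flat\langle0,1\rangle\). Its kernel contains \(X\cosmash Y\cosmash Z\) by the definition of the latter. Since \(\sigma\theta=r\), Lemma~\ref{lem:kernels} shows that this kernel is the image of \((Z\flat X)\cosmash(Z\flat Y)\) under \(\theta\). So the restriction in the claim is determined by
  \[
    \langle x,y,z\rangle\,\kappa\,\theta\,\iota=c\bigl(\langle x,z\rangle\kappa,\,\langle y,z\rangle\kappa\bigr).
  \]
  By Lemma~\ref{lem:lift}, applied to \(s\), this morphism is in turn determined by \(s\langle x,z\rangle\kappa\) and \(s\langle y,z\rangle\kappa\). Their components in \(B\) involve \(z\) only through \(s_Bz\). Their components in \(K\) do not involve \(z\) at all: since \(K\) is abelian,
  \[
    s_K\langle x,z\rangle=s_Kx\langle1,0\rangle+s_Kz\langle0,1\rangle,
  \]
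  where \(\langle0,1\rangle\kappa=0\), and similarly for \(y\). This proves the claim.

  By symmetry, the claim holds in each of the three variables. Consider the endomorphism \(e=wi_2s_B\) of \(W\). It satisfies \(s_Be=s_B\). Changing one variable at a time, we find that \(\langle1,1,1\rangle\) and \(\langle e,e,e\rangle=e\langle1,1,1\rangle\) agree on \(W\cosmash W\cosmash W\). Thus \(e\) is the identity on \(\gamma_3(W)\). Since \(e\) is zero on \(\Ker(s)\), we obtain~\eqref{eq:meet}.
\end{proof}

\subsection{Homology}
Suppose that \(\X\) has enough projectives, and let \(P\to B\) be a regular epimorphism with \(P\) projective and with kernel \(R\). Then \(\HH_1B=B/[B,B]\), and \(\HH_2B\) is given by the Hopf formula \((R\meet[P,P])/[R,P]\), independently of the presentation~\cite{EV1,EV2}. In other words, \(\HH_2B\) and \(\HH_1B\) are the kernel and the cokernel of the morphism of abelian objects \(R/[R,P]\to P/[P,P]\).

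\begin{theorem}[Ganea sequence~\cite{DHV}]\label{thm:ganea}
  Let \(f\colon B\to A\) be a central extension with kernel \(k\colon K\to B\) in an algebraically coherent semi-abelian category with enough projectives. Then there is an exact sequence
  \[
    \xymatrix@C=1.8em{K\tensor B\ar[r] & \HH_2B\ar[r] & \HH_2A\ar[r] & K\ar[r] & \HH_1B\ar[r] & \HH_1A\ar[r] & 0.}
  \]
  With \(K\cosmash B\) in place of \(K\tensor B\), this holds without algebraic coherence.
\end{theorem}
\begin{proof}
  Choose a regular epimorphism \(p\colon P\to B\) with \(P\) projective. Let \(R\) be its kernel and \(l\colon L\to P\) the kernel of \(fp\). Then \(p\) restricts to a regular epimorphism \(p'\colon L\to K\) with kernel \(R\), and \([L,P]\leq R\) because \(p([L,P])=[K,B]=0\). In the abelian category \(\Ab(\X)\), the canonical morphisms
  \[
    \frac{R}{[R,P]}\xrightarrow{\ \alpha\ }\frac{L}{[L,P]}\xrightarrow{\ \beta\ }\frac{P}{[P,P]}
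  \]
  give the usual exact sequence of the kernels and cokernels of \(\alpha\), \(\beta\alpha\) and \(\beta\). It reads
  \[
    0\to\frac{[L,P]}{[R,P]}\to\HH_2B\to\HH_2A\to K\to\HH_1B\to\HH_1A\to0.
  \]
  It remains to map \(K\cosmash B\), and then \(K\tensor B\), onto the first term.

  Let \(\pi\colon P\to E=P/[R,P]\) be the quotient. Then \(p=q\pi\) for a central extension \(q\colon E\to B\) with kernel \(C=R/[R,P]\). Take \(\lambda\), \(j\) and \(h\) from Lemma~\ref{lem:lift} and put
  \[
    \chi=\lambda\,(k\cosmash1_B)\colon K\cosmash B\to E.
  \]
  By~\eqref{eq:lift}, we have \(\chi\,(p'\cosmash p)=c(\pi l,\pi)=\pi\,c(l,1_P)\). Since \(p'\cosmash p\) is a regular epimorphism by Corollary~\ref{cor:quotient}, the image of \(\chi\) is \([L,P]/[R,P]\). This proves the last assertion.

  The image of \(\chi\) lies in \(C\), and \(j(C)\) is central in \(V\). If \(\X\) is algebraically coherent, Proposition~\ref{prop:descend} therefore applies to \(g=h\,(k+1_B)\), whose restriction to \(K\cosmash B\) is \(j\chi\). As \(j\) is a monomorphism, \(\chi\) factors through the quotient \(K\tensor B\), with the same image.
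\end{proof}

The identity \(\chi\,(p'\cosmash p)=\pi\,c(l,1_P)\) determines the morphism \(K\tensor B\to\HH_2B\), so it is the one constructed in~\cite{DHV}.

\section{Further remarks}\label{sec:remarks}

\subsection{Why is biadditivity assumed?}
Condition (iv) of Theorem~\ref{thm:recognition} includes the bilinearity assumed in \cite[Subsection~7.5]{DHV}, and it cannot be omitted. Consider non-unitary associative rings satisfying \(xyzw=0\). The abelian objects are the abelian groups with zero multiplication. The sum of two of them is the direct sum of their alternating tensor products of lengths one, two and three, so that
\[
  M\cosmash N=(M\tensor_\Z N)\oplus(N\tensor_\Z M)\oplus(M\tensor_\Z N\tensor_\Z M)\oplus(N\tensor_\Z M\tensor_\Z N).
\]
This ring has zero multiplication, so the cosmash product does restrict to a bifunctor on the abelian core. It is not biadditive, since \(\Z^n\cosmash\Z\) has rank \(n^2+3n\).

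\subsection{Why is algebraic coherence assumed?}
The sequence starting with \(K\cosmash B\) is available in every semi-abelian variety, loops included. The passage to \(K\tensor B\), however, can fail. Consider vector spaces with a trilinear operation \(\{x,y,z\}\) subject to no identities. All values of the operation lie in \(\gamma_3\), so two-nilpotent algebras are abelian and the bilinear product is zero. Let \(P\) be the free algebra on one generator \(x\), graded by degree in \(x\), and let \(B=P/R\) with \(R=P_{\geq3}\). Then \(\{x,x,x\}\) lies in \(R\meet[P,P]\) but not in \([R,P]\leq P_{\geq5}\), so \(\HH_2B\neq0\). For the central extension \(B\to0\), the sequence \(B\tensor B\to\HH_2B\to\HH_20=0\) is therefore not exact.

\begin{thebibliography}{99}

\bibitem{ARV}
J.~Ad\'amek, J.~Rosick\'y and E.~M. Vitale, \emph{Algebraic theories}, Cambridge Tracts in Math., vol.~184, Cambridge Univ. Press, 2011.

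\bibitem{BB}
F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Math. Appl., vol.~566, Kluwer, 2004.

\bibitem{CJ}
A.~Carboni and G.~Janelidze, \emph{Smash product of pointed objects in lextensive categories}, J.~Pure Appl. Algebra \textbf{183} (2003), 27--43.

\bibitem{CGV}
A.~S. Cigoli, J.~R.~A. Gray and T.~Van~der Linden, \emph{Algebraically coherent categories}, Theory Appl. Categ. \textbf{30} (2015), 1864--1905.

\bibitem{DHV}
B.~S. Deval, M.~Hartl and T.~Van~der Linden, \emph{Intrinsic tensor products and a Ganea-type extension of the five-term exact sequence}, arXiv:2512.03951, 2025.

\bibitem{EHS}
B.~Eckmann, P.~J. Hilton and U.~Stammbach, \emph{On the homology theory of central group extensions~I: The commutator map and stem extensions}, Comment. Math. Helv. \textbf{47} (1972), 102--122.

\bibitem{EM}
S.~Eilenberg and S.~Mac~Lane, \emph{On the groups \(H(\Pi,n)\), II: Methods of computation}, Ann. of Math. (2) \textbf{60} (1954), 49--139.

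\bibitem{EV1}
T.~Everaert and T.~Van~der Linden, \emph{Baer invariants in semi-abelian categories~I: General theory}, Theory Appl. Categ. \textbf{12} (2004), 1--33.

\bibitem{EV2}
T.~Everaert and T.~Van~der Linden, \emph{Baer invariants in semi-abelian categories~II: Homology}, Theory Appl. Categ. \textbf{12} (2004), 195--224.

\bibitem{Freyd}
P.~Freyd, \emph{Abelian categories}, Harper \& Row, 1964.

\bibitem{Ganea}
T.~Ganea, \emph{Homologie et extensions centrales de groupes}, C.~R. Acad. Sci. Paris S\'er.~A \textbf{266} (1968), 556--558.

\bibitem{GHV}
L.~Geenis, M.~Hartl and T.~Van~der Linden, \emph{Two-step nilpotent varieties as categories of modules over a square ring}, arXiv:2611.09465, 2026.

\bibitem{GGV}
M.~Gran, J.~R.~A. Gray and V.~Volpe, \emph{A characterization of central extensions relative to \(n\)-nilpotent objects}, arXiv:2610.17389, 2026.

\bibitem{Gray}
J.~R.~A. Gray, \emph{A note on split extension classifiers of perfect objects}, arXiv:2208.01133, 2022.

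\bibitem{HV}
M.~Hartl and T.~Van~der Linden, \emph{The ternary commutator obstruction for internal crossed modules}, Adv. Math. \textbf{232} (2013), 571--607.

\bibitem{JMT}
G.~Janelidze, L.~M\'arki and W.~Tholen, \emph{Semi-abelian categories}, J.~Pure Appl. Algebra \textbf{168} (2002), 367--386.

\bibitem{MacHenry}
T.~MacHenry, \emph{The tensor product and the 2nd nilpotent product of groups}, Math. Z. \textbf{73} (1960), 134--145.

\bibitem{MM}
S.~Mantovani and G.~Metere, \emph{Normalities and commutators}, J.~Algebra \textbf{324} (2010), 2568--2588.

\bibitem{Miller}
C.~Miller, \emph{The second homology group of a group; relations among commutators}, Proc. Amer. Math. Soc. \textbf{3} (1952), 588--595.

\bibitem{Ursini}
A.~Ursini, \emph{On subtractive varieties,~I}, Algebra Universalis \textbf{31} (1994), 204--222.

\bibitem{Watts}
C.~E. Watts, \emph{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

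\end{thebibliography}

\end{document}
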